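# OPTIMAL CONCENTRATION INEQUALITIES FOR STRONGLY MIXING RANDOM FIELDS UNDER ARBITRARY SAMPLING DESIGNS

Claude

*Autonomous unpublished manuscript*

We study deviation probabilities for sums of a bounded random field in dimension $d\ge2$ whose strong-mixing coefficients decay like $\exp(-ar^\beta)$. For the average over a cube of side $L$, the available general bound has exponent $L^{d\beta/(d+\beta)}$. It is shown that the correct exponent is $L^\beta$ for $\beta<d$, $(L/\log L)^d$ for $\beta=d$ and $L^d$ for $\beta>d$. The upper bounds follow from a Bernstein inequality that holds for arbitrary sites and weights, and in which the design enters through a Wolff potential. Matching lower bounds are obtained for stationary fields, for moderate as well as large deviations. For a general design, the large deviation exponent is identified, up to a logarithmic factor, with a Hausdorff content of the sites.

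## 1. Introduction

Exponential inequalities for sums of dependent variables underlie much of nonparametric spatial statistics and of quantitative homogenization. In both subjects, dependence is commonly described by a strong-mixing condition. For time series, Merlevède, Peligrad and Rio [11, 12] obtained Bernstein inequalities with the correct power of the sample size. The corresponding problem for random fields appears to have remained open, even on the integer lattice. In this paper we solve it on the lattice and extend the upper bound to irregularly spaced sites, allowing nonuniform concentration and infill.

To see the difficulty, consider the average of a bounded field over a cube of side $L$, with mixing coefficients of order $\exp(-ar^\beta)$ at distance $r$. The usual argument forms blocks of side $r$, separated by gaps of the same width, and treats them as independent. The exponent for a fixed deviation is then the smaller of $(L/r)^d$ and $r^\beta$, which is at best $L^{d\beta/(d+\beta)}$. This is the bound of Duerinckx and Gloria [4, Section 1.3]; see also [1, Appendix A]. The exponent $L^{\min(\beta,d)}$ is obtained in [4] under a multiscale logarithmic Sobolev inequality, and it is noted there that the mixing bound is always weaker.

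Alternatively, one may slice the cube into hyperplanes and apply [11, 12] to the sums over the slices. This is essentially adequate for a fixed deviation when $\beta\le1$. However, it never yields an exponent larger than $L$, and it loses a power of $L$ for polynomially small deviations.

Our remedy starts from an idea of Lahiri and Zhu [10]. They found that bootstrap blocks anchored at the data sites fail under a nonuniform design. Translates of a block along an extraneous grid succeed, because they cover all interior sites about equally often, whatever the design. We use this principle at all scales simultaneously. We lay a randomly translated dyadic grid over the sites and discard the sites in a corridor along the boundary of each cell. The retained sites are separated well enough for the Laplace transform to factorize. Since every site is retained by at least half of the translates, the full sum is an average of reweighted retained sums. The corridors therefore never have to be estimated.

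Bernstein inequalities for lattice fields were given by Valenzuela-Domínguez, Krebs and Franke [16]. See also Krebs [9] for geometric mixing, where the exponent $L$ is reached up to logarithms, and Yuan and Dette [17] for other dependence coefficients. Several of our tools come from earlier work. The recursion for the Laplace transform over gaps of many sizes is from [11, 12]. Averaging over sparse subfamilies is due to Hoeffding [7] and Janson [8]. Random dyadic grids, with the parts near cell boundaries discarded, were used by Nazarov, Treil and Volberg [13]. Our lower bound defines a law by inclusion and exclusion, as Shearer [15] did.

Section 2 sets out the design and the conditions. Section 3 gives the Bernstein inequality and its consequences, and Section 4 treats optimality. The proofs occupy Sections 5, 6 and 7.

## 2. The sampling design and the mixing condition

### 2.1. Sites and weights

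Let $T\subset\mathbb R^d$ be a finite set of sites with weights $w_s>0$. Write $w(A)=\sum_{s\in A\cap T}w_s$ and $W=w(T)$. Distances and diameters are taken in the supremum norm, and $B(s,r)$ is the closed ball of radius $r$ about $s$. Put
$$m(r)=\max_{s\in T}w(B(s,r)).$$
Covering a ball by cubes of side $r$ shows that
$$m(\lambda r)\le(3\lambda)^d m(r),\qquad\lambda\ge1.\tag{2.1}$$
For $0<x\le W$, define
$$H(x)=\max_{s\in T}\left(\int_1^\infty\left[\frac{\min\{w(B(s,r)),x\}}{r^\beta}\right]^{1/\beta}\frac{dr}{r}\right)^{\beta},\qquad \ell(x)=\big(\log(eW/x)\big)^{1/\beta}.\tag{2.2}$$
The integral is a truncated Wolff potential of the design (cf. [6]).

### 2.2. The random field

Let $\{X_s:s\in T\}$ be real random variables, and set
$$S=\sum_{s\in T}w_sX_s,\qquad V=\sum_{s,s'\in T}w_sw_{s'}|\operatorname{Cov}(X_s,X_{s'})|.$$
For $A,B\subset T$, let $\alpha(A,B)$ be the supremum of $|P(E_1\cap E_2)-P(E_1)P(E_2)|$ over $E_1\in\sigma(X_s:s\in A)$ and $E_2\in\sigma(X_s:s\in B)$.

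**Conditions.**

(C.1) $EX_s=0$ and $|X_s|\le1$ for all $s\in T$.

(C.2) There are constants $K,a,\beta>0$ and $\tau\ge0$ such that, for all nonempty $A,B\subset T$ with $\operatorname{dist}(A,B)\ge1$,
$$\alpha(A,B)\le K\,[\operatorname{diam}(A\cup B)]^\tau\exp\{-a\operatorname{dist}(A,B)^\beta\}.$$

Stationarity is not assumed, and nothing is required at distances below one. The polynomial factor in (C.2) matters, since mixing uniformly over sets of all sizes is very restrictive for $d\ge2$ (cf. [2]). A factor of the same kind is allowed in [4], and condition (4.11) of [10] implies (C.2) with $\beta=1$.

Below, $C$ and $c$ denote positive constants that depend only on $d,K,a,\beta,\tau$ and on any exponents named in the statement at hand. They do not depend on the sites or the weights.

## 3. A Bernstein inequality for irregularly spaced sites

### 3.1. The main result

**Theorem 1.** *Suppose that* (C.1) *and* (C.2) *hold. Then, for $0<x\le W$,*
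$$P(S\ge x)\le17\exp\left(-\frac{c\,x^2}{V+x\{H(x)+m(\ell(x))\}}\right).\tag{3.1}$$
*In particular,*
$$P(S\ge x)\le17\exp\left(-\frac{c\,x^2}{Wm(1)+xH(x)}\right).\tag{3.2}$$

Replacing $X_s$ by $-X_s$ gives the lower tail, and weights of either sign can be handled in the same way. Inequality (3.1) retains the actual covariances, as is needed for kernel estimators and other sums with small variance.

### 3.2. Designs of polynomial growth

For $\theta>0$ and $z>0$, define
$$\omega_\theta(z)=\begin{cases}z^{\beta/\theta},&\beta<\theta,\\ z/[\log(e+z)]^{\beta},&\beta=\theta,\\ z,&\beta>\theta.\end{cases}$$

**Corollary 1.** *Suppose that* (C.1) *and* (C.2) *hold and that $m(r)\le Mr^\theta$ for all $r\ge1$. Then, for $0<x\le W$ and with $c$ not depending on $M$,*
$$P(S\ge x)\le17\exp\big(-c\min\{x^2/(MW),\ \omega_\theta(x/M)\}\big).$$
*In particular, for unit weights on any set of $N$ points of $\mathbb Z^d$,*
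$$P(S\ge x)\le17\exp\big(-c\min\{x^2/N,\ \omega_d(x)\}\big).\tag{3.3}$$

Taking $x$ proportional to $N=L^d$ gives the three exponents stated in the abstract. Thus, for $\beta\neq d$, strong mixing alone yields the power of $L$ that [4] derives from a logarithmic Sobolev inequality. For geometric mixing in the plane, the bound (3.3) is Gaussian up to $x=N^{2/3}$, whereas blocks of a single size reach $N^{3/5}$.

**Remark 3.1.** In the stochastic design of [10], the sites are $\lambda_n$ times $n$ independent vectors with a bounded density on a bounded region. Suppose that $n\lambda_n^{-d}\ge\log n$. By the binomial tail bound and the Borel–Cantelli lemma, almost surely for all large $n$, each unit cube contains $O(n\lambda_n^{-d})$ sites. Corollary 1 then applies conditionally on the sites, and a fixed deviation of the sample mean has exponent at least of order $\omega_d(\lambda_n^d)$.

The next result treats unbounded fields. It is the spatial counterpart of the inequality in [12].

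**Corollary 2.** *Consider unit weights on $N$ points of $\mathbb Z^d$. Suppose that* (C.2) *holds with $\beta<d$, that $EX_s=0$, and that for some $\nu>0$ we have $P(|X_s|>y)\le K\exp(-y^\nu)$ for all $s$ and all $y>0$. Define $\gamma$ by $1/\gamma=d/\beta+1/\nu$. Then*
$$P(S\ge x)\le C\exp\big(-c\min\{x^2/N,\ x^\gamma\}\big),\qquad x>0.$$

## 4. Optimality of the bounds

### 4.1. Stationary fields on the lattice

Independent random signs show that the term $x^2/N$ in (3.3) is needed, and for $\beta>d$ it is the only active term. For $\beta\le d$, the second term is needed as well.

**Theorem 2.** *Let $0<\beta\le d$ and $a>0$. There is a strictly stationary two-valued field on $\mathbb Z^d$ that satisfies* (C.1) *and* (C.2), *with $K=2^d$ and $\tau=d$, and has the following property. For unit weights on $\{1,\dots,L\}^d$ and $N=L^d$,*
$$P(S\ge x)\ge\exp(-C\omega_d(x))\qquad\text{whenever }C\sqrt N\le x\le cN.$$

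Hence the exponent in (3.3) has the correct order for every $\beta$, throughout the range of moderate and large deviations. In the critical case $\beta=d$, strong mixing does not imply concentration of volume order, and the loss is exactly of order $(\log L)^d$.

### 4.2. Arbitrary designs

For $0<x\le W$, define
$$\Gamma(x)=\inf\Big\{\sum_i r_i^\beta:\ s_i\in T,\ r_i\ge1,\ w\Big(\bigcup_iB(s_i,r_i)\Big)\ge x\Big\},$$
where the infimum is over finite families. This is the least $\beta$-dimensional Hausdorff content, at scales above one, of a part of the design with weight at least $x$. Put $\Delta=e+\operatorname{diam}T$.

**Theorem 3.** *Let the sites and weights be arbitrary, and let $0<x\le W/2$.*

(i) *Under* (C.1) *and* (C.2),
$$P(S\ge x)\le17\exp\left(-c\,\frac{x^2}{W^2}\,\frac{\Gamma(x/2)}{(\log\Delta)^\beta}\right).$$

(ii) *For any $a,\beta>0$, there is a field on $T$ satisfying* (C.1) *and* (C.2), *with $K=3^d$ and $\tau=d$, for which*
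$$P(S\ge x)\ge\exp(-C\,\Gamma(2x)).$$

**Remark 4.1.** On a lattice cube with $\beta=d$, $\Gamma(x)$ is of order $x$ for $x\ge1$. Theorem 2 therefore shows that the logarithmic factor in (i) cannot be reduced in that case. We do not determine the exact logarithmic factor for each individual irregular design.

## 5. Proof of Theorem 1 and its corollaries

Write $\operatorname{osc}\xi$ for the length of the smallest interval that contains $\xi$ almost surely, and $y_+=\max(y,0)$. The following lemma is standard; compare the covariance and coupling inequalities in [14].

**Lemma 1.** *Let $\xi$ and $\eta$ be bounded variables whose $\sigma$-fields have strong-mixing coefficient at most $\alpha$.*

(a) $|\operatorname{Cov}(\xi,\eta)|\le\alpha\operatorname{osc}\xi\,\operatorname{osc}\eta$.

(b) *Let $\tilde\eta$ have the law of $\eta$, let $\zeta$ be integrable, and let $(\xi,\eta)$, $\tilde\eta$ and $\zeta$ be independent. Then*
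$$|E(\xi+\eta+\zeta)_+-E(\xi+\tilde\eta+\zeta)_+|\le\alpha\operatorname{osc}\eta.$$

*Proof.* Part (a) follows from
$$\operatorname{Cov}(\xi,\eta)=\iint\operatorname{Cov}(1\{\xi>u\},1\{\eta>v\})\,du\,dv.$$
For (b), suppose that $\eta\in[v_0,v_1]$. Then
$$(y+\eta)_+=(y+v_0)_++\int_{v_0}^{v_1}1\{y+v>0\}1\{\eta>v\}\,dv.$$
Given $\zeta$, the difference of the two expectations is therefore an integral over $[v_0,v_1]$ of covariances of indicators. Each of these is at most $\alpha$ in absolute value. $\square$

*Proof of Theorem 1.* Fix $x$ and write $\ell=\ell(x)$. Since $\ell^\beta=1+\log(W/x)$, there is a constant $C_1\ge1$ such that, for all $u\ge0$ and integers $j\ge0$,
$$r\ge C_1(u^{1/\beta}+\ell+j^{1/\beta})\quad\Longrightarrow\quad K2^{(j+1)\tau}e^{-ar^\beta}\le\frac xW\,2^{-j}e^{-3u}.\tag{5.1}$$
Indeed, such an $r$ satisfies $r^\beta\ge C_1^\beta(u+\ell^\beta+j)/3$. Set
$$h=C_0\{H(x)+m(\ell)\},$$
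where the constant $C_0\ge1$ is chosen below.

*Step 1: The grid.* Take an integer $J\ge0$ with $2^J>\operatorname{diam}T$. Let $U$ be uniform on $[0,2^J)^d$ and independent of the field. For $0\le j\le J$, the cells of level $j$ are the cubes $U+2^j(k+[0,1)^d)$, $k\in\mathbb Z^d$. Put $\mu_j(s)=w(B(s,2^{j+1}))$ and
$$r_j(s)=C_1\left[\Big(\frac{\min\{\mu_j(s),x\}}h\Big)^{1/\beta}+\ell+j^{1/\beta}\right]1\{\mu_j(s)>h\}.$$
A site $s$ is *retained* if, for every $0\le j\le J$, its distance from the complement of its cell of level $j$ is at least $r_j(s)$. Let $\pi_s$ be the probability of this event. The position of $s$ within each of its cells is uniformly distributed, so
$$1-\pi_s\le2d\sum_{j=0}^J2^{-j}r_j(s).\tag{5.2}$$

Comparing the $j$th term with the integral in (2.2) over $[2^{j+1},2^{j+2}]$ gives
$$\sum_j2^{-j}\Big(\frac{\min\{\mu_j(s),x\}}h\Big)^{1/\beta}\le4\Big(\frac{H(x)}h\Big)^{1/\beta}\le4C_0^{-1/\beta}.$$
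Next, $\mu_j(s)>h$ implies $m(2^{j+1})>C_0m(\ell)$. By (2.1), this forces $2^j>C_0^{1/d}\ell/6$. The sum of $2^{-j}(\ell+j^{1/\beta})$ over such $j$ tends to zero as $C_0\to\infty$, uniformly in $\ell\ge1$. By (5.2), we can therefore fix $C_0$ so that $\pi_s\ge1/2$ for all $s$.

Define
$$v_s=\frac{w_s}{2\pi_s}1\{s\text{ is retained}\},\qquad S_U(A)=\sum_{s\in A}v_sX_s.$$
Then $0\le v_s\le w_s$. With $E_U$ denoting expectation over $U$ alone,
$$S/2=E_U\,S_U(T).\tag{5.3}$$

*Step 2: Separation.* In Steps 2–4 we fix $U$. Form a tree whose root, at level $J+1$, is $T$, and whose nodes at level $j\le J$ are the nonempty intersections of $T$ with the cells of level $j$. Call a node $R$ *light* if $w(R)\le h$, *heavy* if $w(R)>h$, and *very heavy* if $w(R)>\max(h,x)$. All nodes of level zero are light, because $m(1)\le h$.

Let $R$ be a heavy node of level $j+1$, with children $R_1,\dots,R_k$. Its diameter is at most $2^{j+1}$, so $\mu_j(s)\ge w(R)>h$ for every $s\in R$. A retained site $s\in R_i$ is at distance at least $r_j(s)\ge1$ from $R\setminus R_i$. By (C.2) and (5.1), the mixing coefficient between the retained sites of $R_i$ and those of $R\setminus R_i$ is at most
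$$\varepsilon(R)=\frac xW\,2^{-j}\exp\big(-3\min\{w(R),x\}/h\big).\tag{5.4}$$

*Step 3: Very heavy nodes.* The maximal nodes that are not very heavy partition $T$. Let $\tilde S$ be a sum of independent variables, one with the law of $S_U(R)$ for each such node $R$.

We pass from $S_U(T)$ to $\tilde S$ by descending from the root. At each very heavy node $R$, we replace the sums over its children by independent copies, one child at a time. By Lemma 1(b), the replacement for $R_i$ changes the expected positive part below by at most $2w(R_i)\varepsilon(R)$. The nodes of any one level have total weight $W$. Hence
$$E\big(S_U(T)-x/4\big)_+\le E\big(\tilde S-x/4\big)_++4x\,e^{-3x/h}.\tag{5.5}$$

*Step 4: The remaining nodes.* Let $0<t\le1/h$ and $\psi(A)=\log E\exp(tS_U(A))$. By Jensen's inequality, $\psi(A)\ge0$. Thus, for disjoint $A$ and $B$,
$$\psi(A\cup B)\le\psi(A)+\psi(B)+\big|\operatorname{Cov}(e^{tS_U(A)},e^{tS_U(B)})\big|.$$
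Also, $\operatorname{osc}e^{tS_U(A)}\le2tw(A)e^{tw(A)}$.

Let $R$ be a node of level $j+1$ with $h<w(R)\le x$, and put $u=w(R)/h$. Merge its children one at a time, using Lemma 1(a) and (5.4). This gives
$$
\begin{aligned}
\psi(R)-\sum_i\psi(R_i)&\le4t^2e^{u}\varepsilon(R)\sum_{i<i'}w(R_i)w(R_{i'})\\
&\le t^2h\,w(R)\,\frac xW\,2^{-j}\cdot2ue^{-2u}\\
&\le t^2h\,w(R)\,\frac xW\,2^{-j-1}.
\end{aligned}
$$
Summed over all such nodes, these errors are at most $t^2xh$.

For a light node, $|tS_U(R)|\le1$. Since $e^y\le1+y+y^2$ for $|y|\le1$, we have $\psi(R)\le t^2\operatorname{Var}S_U(R)$. The maximal light nodes are disjoint, so their variances add up to at most $V$. Therefore
$$\log Ee^{t\tilde S}\le t^2(V+xh).\tag{5.6}$$

*Step 5: Averaging over the grid.* Choose $t=x/\{8(V+xh)\}$, which is at most $1/h$, and put
$$z=\frac{tx}{8}=\frac{x^2}{64(V+xh)}.$$
By (5.3), Jensen's inequality, (5.5), (5.6) and the bound $y_+\le e^{ty}/(et)$,
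$$\frac x4\,P(S\ge x)\le E\Big(\frac S2-\frac x4\Big)_+\le\frac{e^{-z}}{et}+4x\,e^{-3x/h}.$$
As $z\le3x/h$, it follows that $P(S\ge x)\le\{(2ez)^{-1}+16\}e^{-z}$. This is at most $17e^{-z}$ when $z\ge1$. When $z<1$, the bound $17e^{-z}$ is trivial. This proves (3.1).

To obtain (3.2), group the pairs of sites by dyadic distance. By Lemma 1(a), (C.2) and (2.1),
$$V\le W\Big\{m(1)+4K\sum_{j\ge0}m(2^{j+1})2^{(j+1)\tau}e^{-a2^{j\beta}}\Big\}\le CWm(1).\tag{5.7}$$
Further, $xm(\ell)\le3^dx[\log(eW/x)]^{d/\beta}m(1)\le CWm(1)$. Substituting both bounds in (3.1) gives (3.2). $\square$

*Proof of Corollary 1.* Put $z=x/M$. If $z<1$, then $x^2/(MW)<1$ and the claim is trivial. If $z\ge1$, splitting the integral at $r=z^{1/\theta}$ gives
$$H(x)\le M\Big(\int_1^\infty\min(r^\theta,z)^{1/\beta}r^{-2}\,dr\Big)^\beta\le\frac{CMz}{\omega_\theta(z)}.$$
Now apply (3.2). On the lattice, $m(r)\le3^dr^d$ for $r\ge1$, which yields (3.3). $\square$

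*Proof of Corollary 2.* By adjusting $C$, we may assume that $x^2\ge N$ and that $x$ exceeds a large constant. Put $y=x^{\gamma/\nu}$ and $X_s'=X_s1\{|X_s|\le y\}$. The probability that $X_s'\ne X_s$ for some $s$ is at most $Kx^2e^{-x^\gamma}$. Also,
$$\sum_s|EX_s'|\le Cx^2e^{-x^\gamma/2}\le x/2.$$

It remains to bound the probability that the sum of the variables $(X_s'-EX_s')/(2y)$ is at least $z=x/(4y)=x^{\gamma d/\beta}/4$. These variables satisfy (C.1) and (C.2), and we may assume that $z\le N$. Davydov's inequality $|\operatorname{Cov}(\xi,\eta)|\le8\alpha^{1/2}\|\xi\|_4\|\eta\|_4$ (cf. [3]) gives $V\le CN/y^2$ for them. Since $N\le x^2$,
$$H(z)+m(\ell(z))\le C\{z^{1-\beta/d}+(\log x)^{d/\beta}\}\le Cz^{1-\beta/d}.$$
The exponent in (3.1) is thus at least $c\min\{z^2y^2/N,\ z^{\beta/d}\}$, which has the required order. $\square$

## 6. Proof of Theorem 2

For a field and disjoint sets $A,B$, let $\delta(A,B)$ be the total variation distance between the joint law of its restrictions to $A$ and $B$ and the product of their laws. Then $\alpha\le\delta$. If a field is a sitewise function of countably many independent fields, its $\delta$ is at most the sum of theirs. We identify a random set with its indicator field.

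The field in Theorem 2 is a union of independent random sets of all sizes. For $\beta=d$, these sets are built from a combinatorial capacity, which we define first.

A finite set is *$r$-connected* if any two of its points are joined, within the set, by steps of length at most $r$. Call a finite set $G\subset\mathbb Z^d$ *sparse* if, for every real $r\ge1$, each $r$-connected subset of $G$ has at most $r^d$ points. Let $\kappa(F)$ be the largest size of a sparse subset of $F$.

Singletons are sparse, and so are subsets of sparse sets. Hence $\kappa$ is monotone and subadditive, and $\kappa(F)\ge1$ for $F\neq\varnothing$. Moreover, for $q\ge1$,
$$\operatorname{dist}(F,F')\ge q,\quad\kappa(F)+\kappa(F')\le q^d\quad\Longrightarrow\quad\kappa(F\cup F')=\kappa(F)+\kappa(F').\tag{6.1}$$
To see this, take the union of largest sparse subsets of $F$ and $F'$. For $r<q$, each of its $r$-connected subsets lies in $F$ or in $F'$. For $r\ge q$, the whole union has at most $r^d$ points. So the union is sparse.

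**Lemma 2.** *For every integer $b\ge2$, $\kappa(\{0,\dots,b-1\}^d)\le(8b/\log b)^d$.*

*Proof.* Let $Q(r)=[-r/2,r/2]^d$ and $r_k=k^{1/d}/2$. We show by induction on $k$ that every sparse set $G$ with $k$ points satisfies
$$\operatorname{vol}(G+Q(r_k))\ge k\Big(\frac{\log k}{2d}\Big)^d.\tag{6.2}$$
This is clear for $k=1$. For $k\ge2$, let the $r_k$-connected components $G_i$ of $G$ have sizes $k_i$. If $r_k\ge1$, then $k_i\le k/2^d$. Otherwise $k_i=1$. In either case $k_i<k$.

The Brunn–Minkowski inequality (cf. [5]) states that $\operatorname{vol}(A+B)^{1/d}\ge\operatorname{vol}(A)^{1/d}+\operatorname{vol}(B)^{1/d}$ for nonempty compact $A,B\subset\mathbb R^d$. Apply it to $G_i+Q(r_{k_i})$ and $Q(r_k-r_{k_i})$. By the induction hypothesis and the inequality $y-1\ge\log y$,
$$\operatorname{vol}(G_i+Q(r_k))^{1/d}\ge k_i^{1/d}\left\{\frac{\log k_i}{2d}+\frac{(k/k_i)^{1/d}-1}2\right\}\ge k_i^{1/d}\,\frac{\log k}{2d}.$$
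The sets $G_i+Q(r_k)$ are disjoint, so adding their volumes proves (6.2).

If $G\subset\{0,\dots,b-1\}^d$, then $G+Q(r_k)$ lies in a cube of side $2b$. With $y=k^{1/d}$, (6.2) gives $y\log y\le4b$. If $y\ge\sqrt b$, this implies $y\le8b/\log b$. If $y<\sqrt b$, the same bound is immediate. $\square$

**Lemma 3.** *Let $0<\beta\le d$ and $a>0$. For each $n\in\{4,4^2,\dots\}$, there is a random subset $Z_n$ of $D_n=\{0,\dots,n-1\}^d$ such that:*

(a) $P(Z_n\neq\varnothing)\le n^{-d-1}$;

(b) $\delta(A,B)\le n^{-d-1}\exp\{-a\operatorname{dist}(A,B)^\beta\}$ *for all disjoint nonempty $A,B\subset\mathbb Z^d$;*

(c) $P(Z_n=D_n)\ge\exp(-C\omega_d(n^d))$.

*Proof.* In (b), it suffices to consider $A,B\subset D_n$.

If $\beta<d$, let $Z_n=D_n$ with probability $p=n^{-d-1}e^{-an^\beta}/2$, and let $Z_n$ be empty otherwise. Then $\delta(A,B)\le2p$, and (a)–(c) follow.

Now let $\beta=d$. Put $b=\sqrt n$ and divide $D_n$ into cubic blocks of side $b$, indexed by $I=\{0,\dots,b-1\}^d$. Define
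$$\epsilon=\frac{n^{-d-1}}{4|I|},\qquad\lambda=2a(2b)^d,\qquad\rho(F)=\epsilon^{|F|}e^{-\lambda\kappa(F)},\quad F\subset I,$$
and
$$p(F)=\sum_{F\subset G\subset I}(-1)^{|G\setminus F|}\rho(G).$$
Since $\kappa$ is monotone, $\rho(G)\le\epsilon^{|G\setminus F|}\rho(F)$ for $G\supset F$. Hence
$$p(F)\ge\rho(F)\{2-(1+\epsilon)^{|I|}\}\ge0.$$
Möbius inversion gives $\sum_{G\supset F}p(G)=\rho(F)$, and $\rho(\varnothing)=1$. Thus $p$ is the law of a random set $\Xi\subset I$ with $P(F\subset\Xi)=\rho(F)$. Let $Z_n$ be the union of the blocks indexed by $\Xi$.

We have $P(\Xi\ne\varnothing)\le|I|\epsilon e^{-\lambda}$, which proves (a). By Lemma 2,
$$-\log P(Z_n=D_n)=b^d\log(1/\epsilon)+\lambda\kappa(I)\le Cn^d/(\log n)^d,$$
which proves (c).

For (b), let $r=\operatorname{dist}(A,B)$. First suppose that $r\le2b$. Comparing both laws with the point mass at the empty configuration gives
$$\delta(A,B)\le3P(\Xi\neq\varnothing)\le n^{-d-1}e^{-ar^d}.$$

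Next suppose that $r>2b$. Let $A',B'\subset I$ index the blocks that meet $A$ and $B$, respectively, and put $q=r/(2b)>1$. Then $\operatorname{dist}(A',B')\ge r/b-1\ge q$. Apply Möbius inversion to the law of $\Xi\cap(A'\cup B')$ and to the product of its two marginals. This yields
$$\delta(A,B)\le\sum_{\varnothing\ne F\subset A'\cup B'}2^{|F|}\,\big|\rho(F)-\rho(F\cap A')\rho(F\cap B')\big|.$$
By (6.1), a term vanishes unless $\kappa(F\cap A')+\kappa(F\cap B')>q^d$. In that case $\kappa(F)>q^d/2$, by monotonicity. Both $\rho(F)$ and $\rho(F\cap A')\rho(F\cap B')$ are then at most $\epsilon^{|F|}e^{-\lambda q^d/2}=\epsilon^{|F|}e^{-ar^d}$. Consequently,
$$\delta(A,B)\le\{(1+2\epsilon)^{|I|}-1\}e^{-ar^d}\le4\epsilon|I|e^{-ar^d}=n^{-d-1}e^{-ar^d}.\qquad\square$$

*Proof of Theorem 2.* Take independent copies $Z_{n,z}$ of $Z_n$, for $n\in\{4,4^2,\dots\}$ and $z\in\mathbb Z^d$. Set
$$Y_s=1\Big\{s\in\bigcup_{n,z}(z+Z_{n,z})\Big\},\qquad X_s=Y_s-EY_s.$$
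This field is stationary. By Lemma 3(a), $EY_s\le\sum_nn^{-1}=1/3$. At most $|A|n^d$ translates of $D_n$ meet a finite set $A$. So Lemma 3(b) gives
$$\alpha(A,B)\le|A|\exp\{-a\operatorname{dist}(A,B)^\beta\}.$$
Since $|A|\le[2\operatorname{diam}(A\cup B)]^d$, condition (C.2) holds with the stated constants. By (5.7), $V\le C_2N$ for some constant $C_2\ge1$.

Let $(2C_2N)^{1/2}\le x\le N/(3\cdot4^d)$, and choose the least admissible $n$ with $n^d\ge3x$. Then $n^d\le3\cdot4^dx\le N$, so some translate $z+D_n$ lies in $T$. On the event $\{Z_{n,z}=D_n\}$, the sum of the $X_s$ over this translate is at least $2n^d/3\ge2x$.

The sum over the rest of $T$ is independent of $Z_{n,z}$. It has mean zero and variance at most $V\le x^2/2$, so it exceeds $-x$ with probability at least $1/2$. By Lemma 3(c),
$$P(S\ge x)\ge\tfrac12\exp(-C\omega_d(n^d))\ge\exp(-C'\omega_d(x)).\qquad\square$$

## 7. Proof of Theorem 3

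For part (i), put $h=2W/\Gamma(x/2)$. As long as some ball $B(s,r)$, with $s\in T$ and $r\ge1$, contains remaining weight greater than $hr^\beta$, delete the sites in that ball. The procedure stops because $T$ is finite. The radii used satisfy
$$\sum_ir_i^\beta\le W/h<\Gamma(x/2),$$
so the deleted weight is less than $x/2$. Hence $S\ge x$ implies that the sum over the remaining sites is at least $x/2$.

For the remaining design, $m(r)\le h\min(r,\Delta)^\beta$ for all $r\ge1$. It follows that $m(1)\le h$ and
$$H(x/2)\le h\Big(\int_1^\infty\min(r,\Delta)\,r^{-2}\,dr\Big)^\beta\le h(2\log\Delta)^\beta.$$
Applying (3.2) to this design at level $x/2$ gives
$$P(S\ge x)\le17\exp\left(-\frac{c\,x^2}{Wh(\log\Delta)^\beta}\right),$$
which is (i).

For part (ii), choose balls $B(s_i,r_i)$, as in the definition of $\Gamma$, that cover weight at least $2x$ and satisfy $\sum_ir_i^\beta\le2\Gamma(2x)$. Assign each unit cube $k+[0,1)^d$, $k\in\mathbb Z^d$, that meets their union to one ball that it meets. Let $T_i$ be the set of sites in the cubes assigned to the $i$th ball. The sets $T_i$ are disjoint, their total weight is at least $2x$, and $\operatorname{diam}T_i\le4r_i$.

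Let $\xi_i$ be independent Bernoulli variables with means $p_i=\frac12\exp\{-a(4r_i)^\beta\}$. Define $X_s=\xi_i-p_i$ on $T_i$, and $X_s=0$ elsewhere. Then (C.1) holds.

Suppose that $\operatorname{dist}(A,B)=r\ge1$. The $i$th variable contributes to $\delta(A,B)$ only if $T_i$ meets both $A$ and $B$. In that case $4r_i\ge r$, and the contribution is at most $2p_i\le e^{-ar^\beta}$. The number of such $i$ is at most the number of unit cubes that meet $A$, which is at most $[3\operatorname{diam}(A\cup B)]^d$. Thus (C.2) holds with $K=3^d$ and $\tau=d$.

Finally, $S\ge x$ when all the $\xi_i$ equal one. Since every $r_i\ge1$, this event has probability $\prod_ip_i\ge\exp(-C\,\Gamma(2x))$. $\square$
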